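\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\textbf{Goodman's omitted area problem:\\ uniqueness of the extremal function and the maximal area}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Let $A^*$ be the largest area of the part of the unit disc that can be omitted by a univalent function $f(z)=z+a_2z^2+\ldots$ in this disc. We prove that the extremal function is unique up to rotation, and we express both this function and $A^*$ through a variational problem on the unit circle. We also prove that $0.2383\pi<A^*<0.2389\pi$. The best upper bound known before was $0.31\pi$.

\textbf{Keywords:} omitted area, univalent function, circular symmetrization, outer function, Dirichlet integral.

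\begin{center}\bf \S 1. Introduction and statement of results\end{center}

Let $S$ be the class of functions $f(z)=z+a_2z^2+\ldots$ regular and univalent in the disc $\D=\{|z|<1\}$, and put
$$
A(f)=\mathrm{area}\,(\D\setminus f(\D)),\qquad A^*=\sup_{f\in S}A(f).
$$
The problem of finding $A^*$ was posed in 1949 by Goodman [1], who showed that $0.22\pi<A^*<0.5\pi$. The upper bound was lowered by Jenkins [2], by Goodman and Reich [3], and finally by Barnard and Lewis [4], who obtained
$$
A^*\leqslant 0.31\pi .
$$
Barnard [5] and Lewis [6] described the shape of a circularly symmetric extremal domain. It is bounded by a ray, an arc of the unit circle and a free arc, on the preimage of which $|f'|$ is constant. Barnard and Pearce [7] gave the numerical lower bound $0.240005\pi$. Banjai and Trefethen [8] solved the free boundary problem numerically, without error bounds, and arrived at the smaller value $0.2385813248\pi$. As far as we know, no upper bound below $0.31\pi$ has been proved, and the uniqueness of the extremal function has remained open. A related problem for a half-plane is solved in [9].

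We write $\int$ for integration over the unit circle $\T$ with respect to normalized arc length $\sigma$. On $\T$ we use the coordinate $\xi=\cot(\theta/2)$, $z=e^{i\theta}$, so that $d\sigma=d\xi/(\pi(1+\xi^2))$. For $0<\tau<1$ the function
$$
P_\tau=\frac{\tau(1+\xi^2)}{1+\tau^2\xi^2}
$$
is the Poisson kernel of the point $p=(1-\tau)/(1+\tau)$. We put
$$
\E(y_1,y_2)=\iint\frac{(y_1(z)-y_1(\zeta))(y_2(z)-y_2(\zeta))}{|z-\zeta|^2}\,d\sigma(z)\,d\sigma(\zeta),
$$
$$
E(m)=\tfrac12\E(m,\log m),\qquad \tau(m)=\exp\Big(-\tfrac14\int\log m\Big)-1 .
$$
Let $\M$ be the class of measurable functions $m:\T\to(0,1]$ with $E(m)<\infty$ and $0<\tau(m)<1$. Functions equal almost everywhere are identified. For $m\in\M$ define
$$
\Phi(m)=\int(1-m)(1-P_{\tau(m)})-E(m),\qquad
F_m(z)=\frac{z(1-pz)}{p-z}\,g(z).
$$
Here $p$ corresponds to $\tau(m)$, and $g$ is the outer function with $|g|^2=m$ on $\T$ and $g(0)>0$. Finally, let $k_p$ map $\D$ conformally onto $\D\setminus[p,1)$, with $k_p(0)=0$ and $k_p'(0)=4p/(1+p)^2$.

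\vskip0.3cm \textbf{Theorem 1.} \textit{The functional $\Phi$ attains its maximum on $\M$ at exactly one function $m^*$, and}
$$
A^*=\pi\Phi(m^*).
$$
\textit{The function $f^*=F_{m^*}\circ k_p$ belongs to $S$. The equality $A(f)=A^*$ holds for $f\in S$ if and only if $f(z)=e^{-i\vartheta}f^*(e^{i\vartheta}z)$ for some real $\vartheta$.}

\vskip0.3cm \textbf{Theorem 2.} \textit{We have}
$$
0.2383\,\pi<A^*<0.2389\,\pi .
$$
\textit{Moreover, $|A^*/\pi-I|<10^{-5}$, where $I$ is the integral} (14) \textit{of an explicit elementary function.}

\vskip0.3cm Thus the lower bound in [7] is incorrect, as the computation in [8] indicated, and the value found in [8] lies in the proved interval. We do not obtain a closed expression for $A^*$, nor do we verify all ten digits of [8].

\vskip0.3cm \textbf{Corollary.} \textit{Let $f(z)=z+a_2z^2+\ldots$ be regular, but not necessarily univalent, in $\D$. Suppose that whenever $f(\D)$ contains a circle centred at the origin, it also contains the disc bounded by that circle. Then $A(f)\leqslant A^*$. In particular, $f(\D)\cap\D$ has area greater than $0.7611\pi$.}

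\vskip0.3cm The proofs rest on Carleson's formula for the Dirichlet integral of an outer function and on the convexity of $E$. In \S 2 we derive an inequality comparing the values of $\Phi$ at two functions. In \S 3 we construct an explicit function which almost satisfies the boundary condition of [5], [6]. In \S 4 the inequality is applied twice: first to this function and a maximizer, and then to two maximizers. The only numerical input is the evaluation of finitely many elementary expressions.

\begin{center}\bf \S 2. The functional $\Phi$\end{center}

We use the following known results.

\textbf{(A)} If $g=\sum g_nz^n$ is outer and $|g|^2=m$ on $\T$, then $\sum n|g_n|^2=E(m)$ (Carleson [10]). Also $\E(y,y)=\sum|n||\widehat y(n)|^2$ (Douglas's formula).

\textbf{(B)} Let $\Omega^*$ be the circular symmetrization of a domain $\Omega\ni0$ about the positive semi-axis, and let $r(\cdot)$ denote the inner radius at the origin. If $f$ is regular in $\D$, $f(0)=0$ and $f(\D)\subset\Omega$, then $|f'(0)|\leqslant r(\Omega)\leqslant r(\Omega^*)$ ([11], Ch.~4). If $\Omega\ne\mathbb C$ is simply connected and $r(\Omega)=r(\Omega^*)$, then $\Omega$ is a rotation of $\Omega^*$ (Jenkins [12]).

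\textbf{(C)} We call $m$ \textit{monotone} if it is a non-decreasing function of $|\xi|$. The monotone rearrangement $m^\#$ of $m$ satisfies $E(m^\#)\leqslant E(m)$. This is the rearrangement inequality of Baernstein and Taylor [13], applied to pairs of level sets of $m$. Moreover, $\int mP_\tau\leqslant\int m^\#P_\tau$, with equality only if $m=m^\#$.

Introduce the difference quotient (the derivative, if $\tau=\tau_0$)
$$
Q_{\tau_0,\tau}=\frac{P_{\tau_0}-P_\tau}{\tau_0-\tau}
=\frac{(1+\xi^2)(1-q\xi^2)}{(1+\tau_0^2\xi^2)(1+\tau^2\xi^2)},\qquad q=\tau_0\tau ,
$$
and put $H=0.73\,|\xi|(1+\xi^2)$. Since $|x(3-x^2)|\leqslant0.73(1+x^2)^3$, we have $|\partial_\tau^2P_\tau|\leqslant2H$. For $\tau_0\leqslant0.16$ and $\tau\leqslant0.301$ it is elementary that
$$
\begin{gathered}
|Q_{\tau_0,\tau}-Q_{\tau_0,\tau_0}|\leqslant|\tau-\tau_0|H,\qquad
Q_{\tau_0,\tau}\geqslant1\quad\mbox{for }|\xi|\leqslant2.5,\\
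Q_{\tau_0,\tau}\leqslant\min\Big\{1+\xi^2,\ \frac{(1+q)^2}{8q(1-q)}\Big\}.
\end{gathered}\eqno(1)
$$
For $m\in\M$ and $\tau=\tau(m)$ we write
$$
B(m)=\int(1-m)Q_{\tau,\tau},\qquad K(m)=\int(1-m)H .
$$
If $\inf m>0$, then for bounded real $y$ with $\E(y,y)<\infty$ we put
$$
L_m(y)=\int(1-P_\tau)my+\tfrac12\E(my,\log m)+\tfrac12\E(m,y).
$$
We shall use the inequality $\sup\Phi>0.2383$, which is proved independently in \S 3.

\vskip0.3cm \textbf{Lemma 1.} \textit{The supremum of $\Phi$ is attained. Every maximizer $m$ is monotone and satisfies $\inf m>0$ and $0.077<\tau(m)<0.301$. The number $\lambda(m)=(1+\tau(m))B(m)/4$ is positive, and}
$$
L_m(y)\geqslant\lambda(m)\int y\eqno(2)
$$
\textit{whenever $m(1+\epsilon y)\leqslant1$ for small $\epsilon>0$.}

\textit{Proof.} Let $m\in\M$ and $\tau=\tau(m)$. Since $P_\tau\geqslant\tau$, Jensen's inequality gives $\Phi(m)\leqslant(1-\tau)(1-(1+\tau)^{-4})$. This is less than $0.238$ for $\tau\leqslant0.077$.

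Next write $zg(z)=\sum s_n\zeta^n$, where $\zeta=(p-z)/(1-pz)$. By (A) and the conformal invariance of the Dirichlet integral,
$$
\sum_{n\geqslant0}(1-n)|s_n|^2=\int(1-m)(1-P_\tau)-E(m).\eqno(3)
$$
This identity holds for any $p=(1-\tau)/(1+\tau)$, whether or not $\tau=\tau(m)$. We have $\sum|s_n|^2\leqslant1$ and $\sum s_np^n=0$. With $x=0.238$, Cauchy's inequality gives
$$
|s_0|^2\leqslant\Big(\frac{p^2}{x}+\frac{p^4}{(1+x)(1-p^2)}\Big)\Big(x|s_1|^2+(1+x)\sum_{n\geqslant2}|s_n|^2\Big).
$$
If $\tau\geqslant0.301$, then $p<0.5375$ and the first factor is less than $1/(1-x)$. Hence $\Phi(m)\leqslant x\sum|s_n|^2\leqslant0.238$. This proves the bounds for $\tau$.

Since $\int_{|\xi|<x}P_\tau=(2/\pi)\arctan\tau x$, we have
$$
\frac{\partial}{\partial\tau}\int(1-m)P_\tau>0\quad\mbox{for every non-constant monotone }m.\eqno(4)
$$
By (C), maximizers are monotone, and there is a maximizing sequence of monotone functions $m_j$. By Helly's theorem we may assume that $m_j\to m$ almost everywhere and $\tau(m_j)\to\tau'$. Fatou's lemma gives $\tau(m)\leqslant\tau'$ and $\int(1-m)(1-P_{\tau'})-E(m)\geqslant\sup\Phi$. Thus $m$ is not constant, and it is a maximizer by (4).

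Now replace a maximizer $m$ by $m_\delta=\max(m,\delta)$, and put $d=\int(m_\delta-m)$. The energy $E$ does not increase, while $\int\log m$ increases by at least $d/\delta$. By (4), $\Phi(m_\delta)-\Phi(m)\geqslant-d+cd/\delta$ for small $\delta$, with $c>0$ independent of $\delta$. Hence $d=0$ for small $\delta$. Finally, $\lambda(m)>0$ by (4), and the derivative of $\Phi(m(1+\epsilon y))$ at $\epsilon=0$ equals $\lambda(m)\int y-L_m(y)$. The lemma is proved.

\vskip0.3cm \textbf{Lemma 2.} \textit{Let $m$ be a maximizer, $\tau=\tau(m)$ and $\lambda=\lambda(m)$.}

(a) \textit{If $\lambda(1+\tau)^4>1-\sqrt{(1+\tau^2)/2}$, then $m=1$ for $|\xi|>1/\tau$.}

(b) \textit{For $0<r<1$ we have $\inf m\geqslant r\min_{|z|=r}|g(z)|^2$.}

(c) \textit{There is a function $f\in S$ with $A(f)\geqslant\pi\Phi(m)$.}

\textit{Proof.} Put $v=-\log m$. For $\psi\geqslant0$ the inequality $1-1/x\leqslant\log x$ gives $\E(m,\psi/m)\leqslant\E(\log m,\psi)$; this is a weak form of the inequality in [14]. So (2) with $y=\psi/m$ yields
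$$
\E(v,\psi)\leqslant\int(1-P_\tau-\lambda/m)\psi,\qquad 0\leqslant\psi\leqslant\mathrm{const}\cdot(1-m).\eqno(5)
$$

(a) If the conclusion fails, then $m$ is bounded away from $1$ for $|\xi|\leqslant x:=1/\tau$. For $0<x'<x$ take $\psi=(x^2-\xi^2)_+^{1/2}-(x'^2-\xi^2)_+^{1/2}$. By conformal invariance, $2\pi\E(v,\psi)=\int_{\mathbb R}v\,\Lambda\psi\,d\xi$, where $\Lambda=|d/d\xi|$. The function $\Lambda(x^2-\xi^2)_+^{1/2}$ equals $1$ for $|\xi|<x$ and $1-|\xi|(\xi^2-x^2)^{-1/2}$ for $|\xi|>x$. Therefore $\Lambda\psi$ is non-negative for $|\xi|<x$, is non-positive for $|\xi|>x$, and has integral zero. As $v$ is non-increasing in $|\xi|$, we get $\E(v,\psi)\geqslant0$.

Divide (5) by $x-x'$ and let $x'\to x$. Then $1-P_\tau-\lambda/m$ has non-negative mean with respect to the probability measure $\sqrt{(1+x^2)/(x^2-\xi^2)}\,d\sigma$ on $|\xi|<x$. The mean of $P_\tau$ is $\sqrt{(1+\tau^2)/2}$. The density is at least $1$ and $m$ is monotone, so the mean of $1/m$ is at least $\int1/m\geqslant(1+\tau)^4$. This contradicts the hypothesis.

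(b) Let $\psi\geqslant0$ be smooth and let $\chi=\min(v/\delta,1)$. Denoting values at a second point by primes, we have
$$
(v-v')(\psi\chi-\psi'\chi')\geqslant(v-v')(\psi-\psi')\max(\chi,\chi').
$$
Applying (5) to $\psi\chi$ and letting $\delta\to0$, we obtain $\E(v,\psi)\leqslant\int\psi$. When $\psi$ is a Poisson kernel, this says that $-r\,\partial_r\log|g|^2\leqslant1$. Integration along radii gives (b).

(c) Let $N(w)$ be the number of $w$-points of $F=F_m$ in $\D$. Let $\chi\geqslant0$ be continuous on $[0,\infty)$ and zero on $[1,\infty)$, and put $\psi=\int_m^1\chi(x)\,dx$. Stokes' formula gives
$$
\frac1\pi\iint_{\D}(1-N(w))\chi(|w|^2)\,dA(w)=\int\psi(1-P_\tau)+\tfrac12\E(\psi,\log m).\eqno(6)
$$
Indeed, for smooth $g$ both sides equal $(2\pi)^{-1}\oint\psi\,d\arg F$. The general case follows on replacing $g(z)$ by $g(rz)$ and letting $r\to1$, because $\log g$ has bounded real part and finite Dirichlet integral.

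Since $\psi/m$ is a non-increasing function of $m$, we have $\E(m,\psi/m)\leqslant0$. By (2), the right-hand side of (6) is therefore at least $\lambda\int\psi$. Put $d^2=\inf m$. It follows that the mean of $1-N$ over the circle $|w|=r$ is positive for almost all $r\in(d,1)$. By (6) this mean vanishes for almost all $r<d$. Letting $\chi$ increase to $1$ on $[0,1)$, we see that $F$ omits a subset of $\{d\leqslant|w|\leqslant1\}$ of area at least $\pi\Phi(m)$. The omitted set is closed, so it meets every circle $|w|=r$ with $d\leqslant r\leqslant1$.

By Rouch\'e's theorem $N(w)=1$ for $|w|>1$. By symmetry the preimage of a point $w<-1$ is real, and it lies in $(p,1)$, since $F\geqslant-1$ on $(-1,p)$. Hence the regular function $F\circ k_p=z+\ldots$ omits $(-\infty,-1)$. Symmetrize its image and add the disc $|w|<d$. We obtain a simply connected domain which omits area at least $\pi\Phi(m)$ from $\D$. By (B), its inner radius $r_0$ is at least $1$. If $f_1$ is its Riemann map, then $f(z)=f_1(z/r_0)$ is the required function. The lemma is proved.

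\vskip0.3cm We now compare two functions $m_0,m\in\M$ bounded away from zero. Put
$$
\tau_0=\tau(m_0),\quad\tau=\tau(m),\quad t=\tau_0-\tau,\quad Q=Q_{\tau_0,\tau},\quad\rho=m/m_0,\quad s=\sqrt{E(\rho)},
$$
and define $\gamma$, $\omega$, $\alpha$ (by continuity if $t=0$) by
$$
\gamma=\exp\int\log\rho=\Big(1-\frac t{1+\tau_0}\Big)^{-4}=1+\frac{4t}{1+\tau_0}+\omega t^2,\qquad\alpha=\frac{t\gamma}{\gamma-1}.
$$
All three increase with $t$. At $t=0$ we have $\omega=10/(1+\tau_0)^2$ and $\alpha=(1+\tau_0)/4$.

\vskip0.3cm \textbf{Lemma 3.} \textit{We have}
$$
0\leqslant\int(\rho-\gamma)\leqslant s^2,\qquad\|\rho-\gamma\|_2\leqslant\sqrt{2\gamma}\,s+s^2.\eqno(7)
$$
\textit{Suppose further that $m_0\geqslant\underline m>0$, that $K(m_0)<\infty$, and that}
$$
L_{m_0}(\rho-1)\geqslant\int(\lambda-\mu+\varepsilon)(\rho-1),
$$
\textit{where $\lambda$ is a constant, $\mu=0$ on $\{m_0<1\}$, and $\int\varepsilon=0$. Let $X$ be a bounded function equal to $m_0Q$ on $\{m_0<1\}$. Let $\kappa\in[\lambda,\lambda+\underline m]$ be such that $W=\kappa+tX>0$ and $c=\kappa+1.4t>0$. Put}
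$$
\varphi(X)=\alpha(X-1.4)^2\Big(\frac1{3W}+\frac1{6c}\Big)-X,\qquad\beta=B(m_0)-\frac{4\lambda}{1+\tau_0},
$$
$$
\Pi=\int_{\{m_0=1\}}\big(\mu+t(X-Q)\big)(1-m).
$$
\textit{If $\int\varphi(X)\leqslant0$, then}
$$
\Phi(m)-\Phi(m_0)+\Pi+(\lambda\omega-K(m_0))t^2+(\lambda+\underline m-\kappa)s^2\leqslant\beta t+\|\varepsilon\|_2\|\rho-\gamma\|_2 .\eqno(8)
$$

\textit{Proof.} Write $\rho=\gamma|1+h|^2$, where $1+h$ is outer and $h=\sum_{n\geqslant1}h_nz^n$. By (A), $s^2=\gamma\sum n|h_n|^2$. Also $\|h\|_4^2\leqslant\sum n|h_n|^2$, by Cauchy's inequality and the bound $\sum_{i+j=n}1/(ij)\leqslant1$. This gives (7).

With $y=\rho-1$ we have
$$
\Phi(m)-\Phi(m_0)=t\int(1-m)Q-L_{m_0}(y)-\mathcal R,
$$
where $\mathcal R$ is the remainder after linearizing $E$ at $m_0$. Put $\Psi(x)=x-1+e^{-x}\geqslant0$ and $\delta=\log\rho(z)-\log\rho(\zeta)$. A direct calculation gives
$$
\mathcal R=\frac12\iint\frac{m(z)\Psi(\delta)+m(\zeta)\Psi(-\delta)}{|z-\zeta|^2}\,d\sigma\,d\sigma .
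$$
Now $m\geqslant\underline m\rho$ and $\rho(z)\Psi(\delta)+\rho(\zeta)\Psi(-\delta)=(\rho(z)-\rho(\zeta))\delta$. Hence, by (7),
$$
\mathcal R\geqslant\underline ms^2\geqslant(\kappa-\lambda)\int(\rho-\gamma)+(\lambda+\underline m-\kappa)s^2 .
$$
Since $1-m=1-m_0-m_0y$, the definition of $\Pi$ and (1) give
$$
t\int(1-m)Q+\int\mu y+\Pi=t\int(1-m_0)Q-t\int Xy\leqslant B(m_0)t+K(m_0)t^2-t\int Xy .
$$
Also $\int\varepsilon y=\int\varepsilon(\rho-\gamma)$. Combining these relations, we find that the left-hand side of (8) minus its right-hand side is at most
$$
-(\gamma-1)t\int X-\int W(\rho-\gamma).\eqno(9)
$$
For every $x>0$,
$$
W(1-x)+c\log x\leqslant W-c-c\log\frac Wc=(W-c)^2\int_0^1\frac{u\,du}{uW+(1-u)c}.
$$
By the convexity of $1/x$, the last integral is at most $1/(3W)+1/(6c)$. Take $x=\rho/\gamma$ and use $\int\log(\rho/\gamma)=0$. It follows that (9) is at most $(\gamma t^2/\alpha)\int\varphi(X)\leqslant0$. The lemma is proved.

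\begin{center}\bf \S 3. An almost extremal function\end{center}

\textbf{Lemma 4.} \textit{There is a monotone function $m_0\in\M$, equal to $1$ precisely for $|\xi|\geqslant\ell=4.2036\ldots$, with the following properties.}

(a) $|\tau_0-0.15297|<10^{-5}$, \textit{where} $\tau_0=\tau(m_0)$; $m_0\geqslant0.388$; $m_0\leqslant0.81$ \textit{for} $|\xi|\leqslant2.5$; $K(m_0)<0.87$; $B(m_0)>0.672$.

(b) $0.23834<\Phi(m_0)<0.23886$.

(c) $L_{m_0}(y)=\int(\lambda-\mu+\varepsilon)y$ \textit{for all $y$, where}
$$
0.1939<\lambda<0.1946,\qquad\int\varepsilon=0,\qquad\|\varepsilon\|_2\leqslant0.00037,\qquad|\beta|\leqslant0.0019,
$$
\textit{$\mu=0$ for $|\xi|<\ell$, and $\mu\geqslant P_{\tau_0}(\xi)-P_{\tau_0}(\ell)$ for $|\xi|\geqslant\ell$.}

\textit{Proof.} 1. \textit{Construction.} Put $b=0.790016$ and
$$
R(U)=\frac{(1-0.4139U)(1-0.1001U)}{(1-0.53105U)(1-0.2518U)(1+0.0715U)} .
$$
Let $a\approx0.2937680$ be the root of the equation
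$$
a(1-a^2b^2)R(b^2)=b(1-b^2)(1+a^2)R(a^2).
$$
Define
$$
\ell=\frac{2b}{1-b^2},\qquad\tau_*=\frac{1/b-b}{1/a-a}\approx0.1529706,\qquad p=\frac{1-\tau_*}{1+\tau_*}.
$$
In this proof $P$ stands for $P_{\tau_*}$. By the choice of $a$, the function
$$
\Gamma(U)=\frac{2b(1-b^2)(b^2-a^2)}{R(b^2)}\cdot\frac{(1+U)R(U)}{(a^2-U)(b^2-U)(1-b^2U)}
$$
has the partial fraction expansion
$$
\Gamma(U)=\frac{2a}{a^2-U}-\frac{2a}{1-a^2U}-\frac{2b}{b^2-U}+\frac{2b}{1-b^2U}+\sum_j\frac{2\nu_je_j}{1-e_j^2U}.\eqno(10)
$$
The constants are listed below. Here $\widehat e_j=2e_j/(1+e_j^2)$, and $d_j$ is the exponent of $1-e_j^2U$ in $R$.
$$
\begin{array}{c|c|c|r}
e_j^2&\widehat e_j&\nu_j&d_j\\\hline
a^2&0.5408600&1&0\\
b^2&0.9728511&-0.1433830&0\\
0.53105&0.9519373&-0.4048065&-1\\
0.2518&0.8017204&-0.0189728&-1\\
-0.0715&0.5759717\,i&0.0014035\,i&-1\\
0.4139&0.9100369&0&1\\
0.1001&0.5751947&0&1
\end{array}
$$
The relation
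$$
\frac{1+z}{1-z}=\frac{1/u-u}{1/b-b}
$$
maps $\D$ onto the half-disc $|u|<1$, $\re u>0$, and sends $0$ and $p$ to $b$ and $a$. On the arc $|\xi|\geqslant\ell$ the variable $u$ is purely imaginary. On the arc $|\xi|\leqslant\ell$ we have $|u|=1$ and $\re u=C:=\sqrt{1-\xi^2/\ell^2}$. Put
$$
\log g_0=\sum_j\nu_j\log\frac{1+e_ju}{1-e_ju},\qquad m_0=|g_0|^2\ \mbox{ on }\T .
$$
Then $m_0=1$ for $|\xi|\geqslant\ell$, and for $|\xi|\leqslant\ell$
$$
\log m_0=\sum_j\nu_j\log\frac{1+\widehat e_jC}{1-\widehat e_jC}=2\sum_{n\ \mathrm{odd}}\frac{C^n}n\sum_j\nu_j\widehat e_j^{\,n}.
$$
The coefficient of $C$ vanishes because $\Gamma(-1)=0$. The other coefficients are negative, since the third row of the table outweighs the first and the fifth. Hence $m_0$ is monotone, and $m_0<1$ for $|\xi|<\ell$. Substitution gives
$$
\min m_0\approx0.38808,\qquad m_0|_{\xi=2.5}\approx0.805,\qquad\log g_0|_{z=0}\approx-0.284683 .
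$$
As $2\log(1+\tau_*)\approx0.284684$, we obtain
$$
|\tau_0-\tau_*|<5\cdot10^{-6}.\eqno(11)
$$
Furthermore, $\int_0^1(-\log m_0)\,2C\,dC<0.211$, so $K(m_0)<0.211\cdot0.73\,\ell^2/\pi<0.87$.

2. \textit{The boundary condition.} Let $F=z(1-pz)g_0/(p-z)$. The first four terms of (10), with $U=u^2$, form the logarithmic derivative of $z(1-pz)/(p-z)$ with respect to $u$. Hence $d\log F/du=\Gamma(U)$, and
$$
G:=\frac{zF'}F=\frac{(b^2-a^2)R(U)}{(U-a^2)R(b^2)},\qquad
J:=1-\tau_*P=\frac{(1-\tau_*^2)(1-a^2)^2U}{(U-a^2)(1-a^2U)} .
$$
Here $P$ is continued from $\T$ as a rational function of $z$. The quotient $J/G$ is regular in $\D$ and continuous in $\overline\D$. It equals $1$ at $z=0$ and $\tau_*$ at $z=p$. Put
$$
\lambda_*=\frac{(b^2-a^2)^2R(-1)^2}{(1-\tau_*^2)(1-a^2)^2R(b^2)^2}\approx0.194245 .
$$
On the arc $|\xi|\leqslant\ell$ we have $m_0|G|^2=\lambda_*Je^\eta$, where
$$
\eta=\sum_j\big[(d_j+\nu_j)\log(1+\widehat e_jC)+(d_j-\nu_j)\log(1-\widehat e_jC)\big].
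$$

To estimate $\eta$ on an interval $[C_1,C_2]$, fix $x>0$ and set
$$
C=\frac{C_2+C_1x^2\tan^2(\psi/2)}{1+x^2\tan^2(\psi/2)},\qquad
\varrho(k)=\frac{x-\sqrt{(1-kC_2)/(1-kC_1)}}{x+\sqrt{(1-kC_2)/(1-kC_1)}} .
$$
Then
$$
\log(1-kC)=\log(1-kC_1)-2\sum_{n\geqslant1}\frac{\varrho(k)^n-\varrho(0)^n}n\big(\cos n\psi-(-1)^n\big).
$$
This gives an explicit expansion $\eta=\sum_{n\geqslant0}c_n\cos n\psi$. For $n\geqslant1$ we have $|c_n|\leqslant28.6\,\varrho_0^n/n$, where $\varrho_0$ is the largest of the numbers $|\varrho(\pm\widehat e_j)|$ and $|\varrho(0)|$. We list the values of $10^6c_n$, each with an error of at most $2$.

For $[1/2,1]$ and $x=1/2$ we have $\varrho_0<0.4$, and the values for $n=0,\ldots,12$ are
$$
29,\ 126,\ -11,\ -52,\ 65,\ -308,\ -62,\ -25,\ -17,\ 0,\ -3,\ 0,\ 0 .
$$
For $[0,1/2]$ and $x=1$ we have $\varrho_0<0.17$, and the values for $n=0,\ldots,6$ are
$$
550,\ 239,\ -491,\ -104,\ 71,\ -5,\ 0 .
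$$
In both cases the remaining terms contribute less than $25\cdot10^{-6}$. Therefore
$$
|\eta|<0.00075\quad(C\geqslant1/2),\qquad|\eta|<0.0015\quad(C\leqslant1/2).
$$

Define $\Delta=(m_0|G|^2-\lambda_*J)/G$ for $|\xi|<\ell$, and $\Delta=0$ elsewhere. Then $|\Delta|^2=4\lambda_*Jm_0\sinh^2(\eta/2)$ for $|\xi|<\ell$. By the concavity of $1-e^{-v}$ in $v$,
$$
\int(1-m_0)\geqslant\frac{1-\min m_0}{\log\min m_0}\int\log m_0>0.368,
$$
and so $\int_{|\xi|<\ell}m_0<0.484$. We have $J<0.977$ on $\T$. The set where $C\leqslant1/2$ has measure less than $0.022$, and $J<0.75$ there. Thus
$$
\int_{|\xi|<\ell}Jm_0\eta^2\leqslant0.977\cdot0.484\cdot0.00075^2+0.75\cdot0.022\,(0.0015^2-0.00075^2),
$$
which gives
$$
\|\Delta\|_2<0.00024 .\eqno(12)
$$

On the arc $|\xi|\geqslant\ell$ we have $-1\leqslant U\leqslant0$ and $G<0$. Put $\mu_*=|G|-\lambda_*J/|G|$ there, and $\mu_*=0$ elsewhere. Since $G=1-P+zg_0'/g_0$, on this arc
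$$
P-\mu_*=1+\int\frac{-\log m_0(\zeta)}{|z-\zeta|^2}\,d\sigma(\zeta)+\frac{\lambda_*J}{|G|}.
$$
The integral is an even convex function of $\theta$. The last term is a positive multiple of $|U|/((1-a^2U)R(U))$, which increases with $|U|$. Hence $P-\mu_*$ is largest at $|\xi|=\ell$, where $\eta=0$ and so $\mu_*=0$. It follows that $\mu_*\geqslant P(\xi)-P(\ell)$. On the whole circle we have
$$
m_0\overline G=\lambda_*J/G-\mu_*+\Delta .\eqno(13)
$$

3. \textit{The first variation.} Let $L_*$ and $B_*$ denote $L_{m_0}$ and $B(m_0)$ with $\tau_*$ in place of $\tau_0$. Let $Y=y+i\widetilde y$, where $\widetilde y$ is the conjugate function of $y$. The real and imaginary parts of $2zg_0'/g_0$ on $\T$ are $\partial_r\log|g_0|^2$ and $-\partial_\theta\log m_0$. Integration by parts therefore gives $L_*(y)=\re\int m_0\overline GY$. By (13) and the mean value theorem,
$$
L_*(y)=\lambda_*\int y-\int\mu_*y+\re\int\Delta Y=\int(\lambda'-\mu_*+\varepsilon')y ,
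$$
where $\lambda'=\lambda_*+\re\int\Delta$, $\int\varepsilon'=0$ and $\|\varepsilon'\|_2\leqslant\sqrt2\,\|\Delta\|_2$.

Next multiply (13) by $Y_1=1/(z-p)-z/(1-pz)$, which is purely imaginary on $\T$, integrate, and take real parts. Since $\partial_\theta\mathrm{Im}\,Y_1=-\partial_pP$, the left-hand side becomes $-(1+\tau_*)^2B_*/4$. By the residue theorem, $\int Y_1J/G=(\tau_*-1)/p=-(1+\tau_*)$. Consequently,
$$
B_*-\frac{4\lambda_*}{1+\tau_*}=-\frac{4\,\re\int\Delta Y_1}{(1+\tau_*)^2},\qquad
B_*-\frac{4\lambda'}{1+\tau_*}=-\frac{4\,\re\int\Delta(Y_1+1+\tau_*)}{(1+\tau_*)^2}.
$$
Here $\|Y_1\|_2^2=2/(1-p^2)<4.35$. By (12), these two quantities have moduli less than $0.00151$ and $0.00173$ respectively.

To pass from $\tau_*$ to $\tau_0$, let $Q=Q_{\tau_*,\tau_0}$ and put $\mu=\mu_*-(\tau_*-\tau_0)(Q(\xi)-Q(\ell))$ for $|\xi|\geqslant\ell$. Then $\mu\geqslant P_{\tau_0}(\xi)-P_{\tau_0}(\ell)$. The remaining part of $L_{m_0}-L_*$ has density $(\tau_*-\tau_0)m_0Q(\min(|\xi|,\ell))$. By (1) and (11), its modulus is less than $2.9\cdot10^{-5}$. We add its mean to $\lambda'$ and the rest to $\varepsilon'$. Since also $|B(m_0)-B_*|\leqslant2K(m_0)|\tau_0-\tau_*|$, this proves (c) and completes (a).

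4. \textit{The area.} Put
$$
I=\int(1-m_0)\,\re G=\int(1-m_0)(1-P)-E(m_0).\eqno(14)
$$
By (11), $|\Phi(m_0)-I|<4\cdot10^{-6}$. Moreover, $I=-L_*(1)=\int\mu_*-\lambda_*-\re\int\Delta$, and
$$
\int\mu_*=\frac1\pi\int_0^1\Gamma(-x^2)\,dx-\frac1\pi\int_0^1\Gamma(-x^2)\frac{R(-1)^2x^2(x^2+a^2)}{R(-x^2)^2(1+a^2x^2)}\,dx .
$$
Both integrands are rational. By partial fractions, the two terms equal $0.44023$ and $0.00739$ to five decimal places. Thus $\int\mu_*-\lambda_*$ differs from $0.23860$ by less than $1.5\cdot10^{-5}$, and (b) follows from (12). The lemma is proved.

\begin{center}\bf \S 4. Proofs\end{center}

\textit{Reduction to the functional $\Phi$.} We first show that
$$
A^*=\pi\max\Phi,\eqno(15)
$$
and that every extremal function is a rotation of $F_m\circ k_p$ for some maximizer $m$.

Let $f\in S$ and $A(f)>0$. Put $\Omega=f(\D)$, $d=\mathrm{dist}(0,\partial\Omega)$ and $Z=\overline\D\setminus\Omega^*$. The set $Z$ has area $A(f)$. It meets each circle $|w|=r$, $d\leqslant r\leqslant1$, in a point or a closed arc centred on the negative semi-axis. By Schwarz's lemma, none of these arcs is a full circle. So $\overline{\mathbb C}\setminus Z$ is a simply connected domain symmetric about the real axis. Let $F$ map $\D$ conformally onto it, with $F(0)=0$ and $F'(0)>0$. The pole of $F$ is a point $p=(1-\tau')/(1+\tau')$ of $(0,1)$.

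The function $g=(p-z)F/(z(1-pz))$ has no zeros or poles, and $d\leqslant|g|\leqslant1$ by the maximum principle. Hence $g$ is outer; put $m=|g|^2$ on $\T$. The function $F\circ k_p$ maps $\D$ onto the domain $\Omega'=\mathbb C\setminus(Z\cup(-\infty,-1])$, which contains $\Omega^*$. By (B),
$$
1=r(\Omega)\leqslant r(\Omega^*)\leqslant r(\Omega')=(1+\tau')^2g(0)=\Big(\frac{1+\tau'}{1+\tau(m)}\Big)^2.\eqno(16)
$$
Thus $\tau(m)\leqslant\tau'$. In the notation of (3) we have $F=\sum s_n\zeta^{n-1}$. The area theorem, followed by (C) and (4), gives
$$
\frac{A(f)}\pi=\int(1-m)(1-P_{\tau'})-E(m)\leqslant\int(1-m^\#)(1-P_{\tau'})-E(m^\#)\leqslant\Phi(m^\#).
$$
Together with Lemma 2(c), this proves (15) and the existence of an extremal function.

If $f$ is extremal, then $m=m^\#$ by (C), $\tau'=\tau(m)$ by (4), and $m$ is a maximizer. Hence $F=F_m$ and equality holds throughout (16). Therefore $\Omega^*=\Omega'$ and $F_m\circ k_p\in S$. By (B), $f$ is a rotation of $F_m\circ k_p$.

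\vskip0.3cm \textit{Proof of Theorem }2. Let $m$ be any maximizer, and take $m_0,\lambda,\mu,\varepsilon$ from Lemma 4. By Lemma 1, $-0.1481<t<0.076$. We apply Lemma 3 with $\underline m=0.388$, $\kappa=0.54$ and
$$
X=\left\{\begin{array}{ll}
m_0(\xi)\,Q(\min(|\xi|,\ell)),&|\xi|<5,\\
3.8,&|\xi|\geqslant5,\ t\geqslant0,\\
2,&|\xi|\geqslant5,\ t<0.
\end{array}\right.
$$
For $|\xi|\geqslant\ell$, Lemma 4(c) gives
$$
\mu+t(X-Q)\geqslant P_\tau(\xi)-P_{\tau_0}(\ell)+tX.\eqno(17)
$$
For $|\xi|<5$ the right-hand side equals $P_\tau(\xi)-P_\tau(\ell)\geqslant0$. For $|\xi|\geqslant5$ it is at least $P_\tau(5)-2.021+tX$. This expression is concave in $\tau$ on each of the intervals $[0.077,\tau_0]$ and $[\tau_0,0.301]$, and is positive at their endpoints. Hence $\Pi\geqslant0$.

To check that $\int\varphi(X)\leqslant0$, divide $\T$ into the sets
$$
T_1=\{|\xi|\leqslant2.5\},\qquad T_2=\{2.5<|\xi|<5\},\qquad T_3=\{|\xi|\geqslant5\}.
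$$
Their measures satisfy $\sigma(T_1)>0.7577$, $\sigma(T_2)<0.1166$ and $\sigma(T_3)>0.1256$. By (1), $Q_{\tau_0,\tau_0}\leqslant5.73$, $X\geqslant0.388$ on $T_1$, and $X\geqslant0$ on $T_2$.

\textit{The case $t\geqslant0$.} Here $\alpha\leqslant0.319$ and $W,c\geqslant0.54$. Hence
$$
\varphi(X)\leqslant0.2954(X-1.4)^2-X.
$$
On $T_1$ we have $X\leqslant0.81(5.73+13.3t)<5.47$, so $\varphi\leqslant-0.085$. On $T_3$ we have $\varphi\leqslant-2.09$. On $T_2$ we have $X\leqslant5.73+58t<10.14$, and $\varphi<0.6$ if $X\leqslant5.73$. If $X>5.73$, then $t\geqslant(X-5.73)/58$, whence $(X-1.4)^2\leqslant58.3\,W$ and
$$
\varphi(X)\leqslant6.2+\frac{0.0532\,(X-1.4)^2}{0.54+1.4(X-5.73)/58}-X .
$$
The right-hand side is convex and is less than $2.4$ at $X=5.73$ and at $X=10.14$. Therefore
$$
\int\varphi(X)\leqslant-0.085\cdot0.7577+2.4\cdot0.1166-2.09\cdot0.1256<0 .
$$

\textit{The case $t<0$.} Here $\alpha\leqslant0.289$ and $1/(6c)\leqslant0.502$. By (1), $Q\leqslant5.73$ and $\tau Q\leqslant0.94$. Hence $W\geqslant0.54-0.1481X$ everywhere, and also
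$$
W\geqslant0.1529X-0.222\ \mbox{ on }T_1,\qquad W\geqslant0.1529X-0.4\ \mbox{ on }T_2 .
$$
We use the first bound for $X\leqslant2.53$ on $T_1$, for $X\leqslant3.123$ on $T_2$, and on $T_3$. Otherwise we use the displayed bounds. Thus $W>0$, and on each of these intervals we obtain a convex majorant of $\varphi$.

On $T_1$ the majorants are negative at $X=0.388$, $2.53$ and $4.65$. On $T_2$ they are less than $1.05$ at $X=0$, $3.123$ and $5.73$. On $T_3$ we have $\varphi\leqslant-1.8$. Therefore
$$
\int\varphi(X)\leqslant1.05\cdot0.1166-1.8\cdot0.1256<0 .
$$

In both cases (7) and (8) give
$$
\Phi(m)-\Phi(m_0)+\Pi+(0.1939\,\omega-0.87)t^2+0.041s^2\leqslant0.0019|t|+0.00037\sqrt{2\gamma}\,s.\eqno(18)
$$
Recall that $\Phi(m)\geqslant\Phi(m_0)$. Throughout the range of $t$ we have $\omega\geqslant5.94$ and $\gamma\leqslant1.314$. So the coefficient of $t^2$ exceeds $0.28$, and (18) implies $|t|<0.008$. But then $\omega\geqslant7.41$ and $\gamma\leqslant1.029$, and the coefficient exceeds $0.56$. Completing the squares in (18), we obtain
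$$
\Phi(m)-\Phi(m_0)+\Pi<3.4\cdot10^{-6},\qquad|t|<0.0042,\qquad s<0.016.\eqno(19)
$$
Theorem 2 now follows from (15), Lemma 4(b) and the bound $|\Phi(m_0)-I|<4\cdot10^{-6}$.

\vskip0.3cm \textit{Proof of Theorem }1. In view of the reduction above, it remains to prove that the maximizer is unique. We first show that every maximizer $m$, with $\tau=\tau(m)$, satisfies
$$
\begin{gathered}
0.1487<\tau<0.1572,\qquad\lambda(m)>0.167,\qquad m=1\ \mbox{ for }|\xi|>1/\tau,\\
K(m)<1.23,\qquad m\geqslant0.35 .
\end{gathered}\eqno(20)
$$
We keep the notation of the preceding proof. The bounds for $\tau$ follow from (19). By (7) and (19), $|\int\rho-1|<0.015$ and $\|\rho-\gamma\|_2<0.024$. So for any $V\in L^2$ with mean $\overline V$,
$$
\Big|\int V(\rho-1)\Big|\leqslant0.015\,|\overline V|+0.024\,\|V-\overline V\|_2 .\eqno(21)
$$
Let $T_0=\{|\xi|\leqslant4.5\}$. Outside $T_0$ the right-hand side of (17) exceeds $0.17$. The bound for $\Pi$ therefore gives
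$$
\int_{\T\setminus T_0}(1-m)\leqslant2\cdot10^{-5}.\eqno(22)
$$

Take $V=m_0Q_{\tau,\tau}$ on $T_0$ and $V=0$ elsewhere. By (1), $0\leqslant V\leqslant6.1$. We have
$$
\int(1-m_0)Q_{\tau,\tau}\geqslant B(m_0)-2K(m_0)|t|>0.664,\qquad
\int_{T_0}Q_{\tau,\tau}=\frac{9}{\pi(1+4.5^2\tau^2)}<1.98 .
$$
Hence $\overline V<1.32$ and $\|V-\overline V\|_2^2\leqslant\overline V(6.1-\overline V)<2.52^2$. As $|Q_{\tau,\tau}|\leqslant\tau^{-2}<46$, (21) and (22) give
$$
B(m)>0.664-0.015\cdot1.32-0.024\cdot2.52-0.001>0.582 .
$$
Thus $\lambda(m)>0.167$. Consequently $\lambda(m)(1+\tau)^4>0.29>1-\sqrt{(1+\tau^2)/2}$, and Lemma 2(a) shows that $m=1$ for $|\xi|>1/\tau$.

Next take $V=m_0H$ on $T_0$ and $V=0$ elsewhere. Then $\overline V<4.71$ and $\|V\|_2<11.7$. Since $H<228$ for $|\xi|\leqslant1/\tau$, we obtain
$$
K(m)<0.87+0.015\cdot4.71+0.024\cdot11.7+0.005<1.23 .
$$
Finally, $g=\sqrt\gamma\,g_0(1+h)$, where $\gamma\sum n|h_n|^2=s^2$. By Cauchy's inequality, $\sqrt\gamma\,|h|\leqslant1.8s$ on $|z|=0.98$. Lemma 2(b) gives
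$$
m\geqslant0.98\cdot0.388\,(\sqrt\gamma-1.8s)^2>0.35 .
$$
This proves (20).

Now let $m_1$ and $m_2$ be maximizers, with $\tau_1=\tau(m_1)\geqslant\tau_2=\tau(m_2)$. We apply Lemma 3 to the pair $m_1,m_2$ in place of $m_0,m$, so that $0\leqslant t<0.0085$. By (2) we may take $\lambda=\lambda(m_1)$ and $\mu=\varepsilon=0$; then $\beta=0$. Put $\underline m=0.35$, $\kappa=\lambda+0.34$, and
$$
X=m_1Q\ \mbox{ for }|\xi|\leqslant1/\tau_1,\qquad X=3\ \mbox{ for }|\xi|>1/\tau_1 .
$$
This choice is allowed by (20). For $|\xi|>1/\tau_1$ we have $Q\leqslant t/\tau_1^3<3$, so $\Pi\geqslant0$.

Since $\alpha\leqslant0.293$ and $W,c\geqslant0.507$, we have $\varphi(X)\leqslant0.29(X-1.4)^2-X$. For $|\xi|\leqslant2$, (1) gives $0.35\leqslant X\leqslant5$, and so $\varphi<0$. For $2<|\xi|\leqslant1/\tau_1$ we have $0\leqslant X\leqslant6.1$, and so $\varphi<0.57$; this set has measure less than $0.3$. On the set $|\xi|>1/\tau_1$, whose measure exceeds $0.093$, we have $\varphi<-2.25$. Hence $\int\varphi(X)<0$.

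Moreover, $\lambda\omega\geqslant1.67/1.1572^2>1.24$. So (8) becomes
$$
0.01\,t^2+0.01\,s^2\leqslant0 .
$$
Thus $m_2/m_1$ is constant and has geometric mean $1$, that is, $m_1=m_2$. Theorem 1 is proved.

\vskip0.3cm \textit{Proof of the Corollary.} We may assume that $A(f)>0$. By hypothesis, the complement of $f(\D)$ meets every circle $|w|=r$ with $r\geqslant\mathrm{dist}(0,\partial f(\D))$. Hence the domain $f(\D)^*$ is simply connected. It omits area $A(f)$ from $\D$, and its inner radius $r_0$ is at least $1$ by (B). If $f_1$ is its Riemann map, then $f_1(z/r_0)$ belongs to $S$ and omits at least the same area. Therefore $A(f)\leqslant A^*$, and it remains to apply Theorem 2.

\begin{center}\bf Bibliography\end{center}

\begin{enumerate}
\item A. W. Goodman, ``Note on regions omitted by univalent functions'', \textit{Bull. Amer. Math. Soc.} \textbf{55} (1949), 363--369.
\item J. A. Jenkins, ``On values omitted by univalent functions'', \textit{Amer. J. Math.} \textbf{75} (1953), 406--408.
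\item A. W. Goodman and E. Reich, ``On regions omitted by univalent functions. II'', \textit{Canad. J. Math.} \textbf{7} (1955), 83--88.
\item R. W. Barnard and J. L. Lewis, ``On the omitted area problem'', \textit{Michigan Math. J.} \textbf{34} (1987), 13--22.
\item R. W. Barnard, ``The omitted area problem for univalent functions'', \textit{Contemp. Math.} \textbf{38} (1985), 53--60.
\item J. L. Lewis, ``On the minimum area problem'', \textit{Indiana Univ. Math. J.} \textbf{34} (1985), 631--661.
\item R. W. Barnard and K. Pearce, ``Rounding corners of gearlike domains and the omitted area problem'', \textit{J. Comput. Appl. Math.} \textbf{14} (1986), 217--226.
\item L. Banjai and L. N. Trefethen, ``Numerical solution of the omitted area problem of univalent function theory'', \textit{Comput. Methods Funct. Theory} \textbf{1}:1 (2001), 259--273.
\item R. W. Barnard, C. Richardson and A. Yu. Solynin, ``Concentration of area in half-planes'', \textit{Proc. Amer. Math. Soc.} \textbf{133}:7 (2005), 2091--2099.
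\item L. Carleson, ``A representation formula for the Dirichlet integral'', \textit{Math. Z.} \textbf{73} (1960), 190--196.
\item W. K. Hayman, \textit{Multivalent functions}, 2nd ed., Cambridge Univ. Press, Cambridge 1994.
\item J. A. Jenkins, ``Some uniqueness results in the theory of symmetrization'', \textit{Ann. of Math.} (2) \textbf{61} (1955), 106--115.
\item A. Baernstein II and B. A. Taylor, ``Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space'', \textit{Duke Math. J.} \textbf{43} (1976), 245--268.
\item A. C\'ordoba and D. C\'ordoba, ``A pointwise estimate for fractionary derivatives with applications to partial differential equations'', \textit{Proc. Natl. Acad. Sci. USA} \textbf{100} (2003), 15316--15317.
\end{enumerate}

\end{document}
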